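\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\mS}{\mathfrak{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Gr}{\operatorname{Gr}}
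\newcommand{\rad}{\operatorname{rad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\ov}{\overline}

\title[Smooth resolutions of algebras over integers]
{Smooth resolutions of algebras over integers and Brauer's decomposition map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{MSC: 16E10, 16E35, 16G30, 20C20.}

\begin{document}

\begin{abstract}
By a theorem of Auslander, any finite-dimensional algebra has the form $eAe,$ where $A$ has finite global dimension and $e\in A$ is an idempotent. We determine when this can be done over the integers, uniformly in all characteristics.

Let $\Lambda$ be a finite projective algebra over a Dedekind ring. We prove that $\Lambda\cong eAe$ for a finite projective algebra $A$ with a full exceptional collection if and only if the fibers of $\Lambda$ are split and every modular representation of $\Lambda$ has a finite resolution by reductions of lattices. Over $\Z$ the same criterion holds if $A$ is only required to be homologically smooth. Up to a finite extension of the base the criterion is numerical: Brauer's decomposition maps have to be surjective.

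It follows that for every finite group, over the integers of any splitting number field, the group algebra is the endomorphism algebra of a projective module over an algebra which has finite global dimension in every characteristic. For symmetric groups this is a basic property of the Schur algebra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is resolution of singularities for finite algebras over a Dedekind ring, in a form which is compatible with reduction modulo every prime.

The model example is the group algebra $\Z\mS_d$ of the symmetric group. Its reduction modulo a prime $p\leq d$ has infinite global dimension. But $\Z\mS_d\cong eS_{\Z}(d,d)e$ for an idempotent $e$ in the Schur algebra \cite{Gr}, and the Schur algebra has finite global dimension over any field. There is also a geometric version. Efimov \cite{E} constructed a tilting bundle on the Grassmannian $\Gr(k,n)$ over $\Z,$ and proved that its endomorphism algebra $\cB(k,n)$ is split quasi-hereditary (see \cite{BLVdB} for the case of a field). For $d\leq\min(k,n-k)$ the $d$-th tensor power of the tautological bundle is a summand of this tilting bundle, and we get $\Z\mS_d\cong e\cB(k,n)e.$ In both cases the larger algebra has a full exceptional collection defined over $\Z.$

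These constructions rest on Schur-Weyl duality. It is natural to ask what happens for an arbitrary finite group, and more generally which algebras arise in this way.

Fix a Dedekind domain $K$ with the field of fractions $F\ne K.$ A $K$-algebra is {\it finite projective} if it is finitely generated and projective as a $K$-module. Its {\it fibers} are its tensor products with $F$ and with the residue fields $k(\p)=K/\p.$ A finite projective algebra $A$ is {\it smooth} if it is perfect as a bimodule over itself. In this case $A\otimes_K k$ has finite global dimension for any homomorphism from $K$ to a field $k.$ If the category $\Perf(A)$ has a full exceptional collection, then $A$ is smooth.

\begin{defi}\label{def:resolution}Let $\Lambda$ be a finite projective $K$-algebra. A smooth resolution of $\Lambda$ is a smooth finite projective $K$-algebra $A$ with an idempotent $e$ such that $eAe\cong\Lambda.$ We call $\Lambda$ resolvable if it has a smooth resolution for which $\Perf(A)$ has a full exceptional collection.\end{defi}

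A smooth resolution gives a fully faithful functor $\Perf(\Lambda)\to\Perf(A),$ and an exact quotient functor $M\mapsto Me$ from $A$-modules to $\Lambda$-modules, which generalizes the Schur functor. Both survive any extension of scalars. So this is an algebraic counterpart of the simultaneous categorical resolutions of \cite{Ku}.

Over a perfect field smooth resolutions always exist, by a theorem of Auslander \cite{A}. Dlab and Ringel \cite{DR} showed that Auslander's algebra is quasi-hereditary. The same construction is used in the categorical resolutions of Kuznetsov and Lunts \cite{KL} and in the geometric realization theorem of Orlov \cite{O}. For orders over a complete discrete valuation ring, K\"onig \cite{Ko} constructed $A$ of finite global dimension. However, finite global dimension is much weaker than smoothness. For example, the order of integer $2\times 2$ matrices which are triangular modulo $p$ is hereditary, while its fiber at $p$ has infinite global dimension. The split quasi-hereditary covers of Rouquier \cite{Ro} are smooth resolutions, but their existence puts strong restrictions on $\Lambda.$

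A finite-dimensional algebra is called {\it split} if its simple modules are absolutely simple. A {\it lattice} over $\Lambda$ is a module which is finitely generated and projective over $K.$ Our main result is the following (see Theorems \ref{th:criterion} and \ref{th:smooth_implies_resolvable}).

\begin{theo}\label{th:criterion_intro}For a finite projective $K$-algebra $\Lambda$ the following are equivalent:

(i) $\Lambda$ is resolvable;

(ii) the fibers of $\Lambda$ are split, and for any maximal ideal $\p\subset K$ and any finitely generated $\Lambda/\p\Lambda$-module $M$ there is an exact sequence
$$0\to L_n/\p L_n\to\dots\to L_0/\p L_0\to M\to 0,$$
where $L_0,\dots,L_n$ are lattices.

If $K=\Z,$ or if $K$ is a henselian discrete valuation ring with algebraically closed residue field, then they are also equivalent to

(iii) $\Lambda$ has a smooth resolution.\end{theo}

The differentials in (ii) are not required to lift to $K.$ Condition (ii) implies that Brauer's decomposition map
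$$d_{\p}:G_0(\Lambda\otimes_K F)\to G_0(\Lambda/\p\Lambda),\quad [L\otimes_K F]\mapsto [L/\p L],$$
is surjective. If we allow a finite extension of the base, this numerical condition is the only obstruction (see Theorem \ref{th:potential}). Here a finite extension of $K$ means its integral closure in a finite extension of $F.$ The fibers can always be made split by such an extension.

\begin{theo}\label{th:potential_intro}Let $\Lambda$ be a finite projective $K$-algebra with split fibers. Then $\Lambda$ acquires a smooth resolution over some finite extension of $K$ if and only if all the decomposition maps $d_{\p}$ are surjective. In this case $\Lambda$ becomes resolvable over an extension of degree at most $2.$\end{theo}

For group algebras the surjectivity is a classical theorem of Brauer, and no further extension is needed (see Theorem \ref{th:groups} and Corollary \ref{cor:groups}).

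\begin{theo}\label{th:groups_intro}Let $G$ be a finite group.

1) If $K$ is the ring of integers in a number field which splits $G,$ then $KG$ is resolvable. This applies to $K=\Z[\zeta_m],$ where $m$ is the exponent of $G.$

2) The algebra $\Z G$ has a smooth resolution if and only if $\Q$ splits $G.$

3) A block of $G$ over the Witt ring $W(\ov{\F}_p)$ has a smooth resolution if and only if all its irreducible characters are $p$-rational.\end{theo}

The proof of Theorem \ref{th:criterion_intro} does not use a radical filtration of $\Lambda$ modulo $\p,$ since such a filtration need not lift to $K.$ It is based on the following closure property (Theorem \ref{th:derivation}): {\it the kernel of a surjective derivation of a resolvable algebra is resolvable.} The target of the derivation may be a torsion module, and this lets us impose congruences without losing flatness. We start from a resolvable algebra which contains $\Lambda$ with quotient of finite length, and cut it down by congruences. Condition (ii) supplies the auxiliary algebras which make the derivations surjective.

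Our resolutions fall short of a complete analogue of the Schur algebra in two respects. First, they are not quasi-hereditary in general. In Theorem \ref{th:criterion_intro} this cannot be avoided, see Example \ref{ex:not_qh}. Second, their generic fibers are usually not semi-simple, so they are not covers in the sense of \cite{Ro}. We do not know whether either property can be achieved for all finite groups.

Here is the plan of the paper. In Section \ref{sec:smooth} we fix the notation and collect the facts about smooth algebras, triangular algebras and tilting which we need. Section \ref{sec:gluing} is about kernels of derivations, with applications to fiber products, retracts and nilpotent extensions. In Section \ref{sec:lattices} we restate condition (ii) in terms of derived categories and of the decomposition map. Theorems \ref{th:criterion_intro} and \ref{th:potential_intro} are proved in Section \ref{sec:criterion}. Section \ref{sec:groups} contains the proof of Theorem \ref{th:groups_intro} and two examples.

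\section{Smooth algebras and exceptional collections}
\label{sec:smooth}

\subsection{Notation}

We work with right modules. Homomorphisms, derivations and bimodules are $K$-linear, and $\otimes$ means $\otimes_K.$ For a commutative $K$-algebra $K'$ we put $\Lambda_{K'}:=\Lambda\otimes K'.$ We often use that finitely generated torsion-free $K$-modules are projective. In particular, a submodule of a lattice is a lattice.

For a finite-dimensional algebra $B$ over a field we write $D^b(B)$ for the bounded derived category of finitely generated modules, and $G_0(B)$ for its Grothendieck group.

\begin{lemma}\label{lem:split}Let $B$ be a finite-dimensional algebra over a field $k,$ and $k'/k$ an extension such that $B\otimes_k k'$ is split. The map $G_0(B)\to G_0(B\otimes_k k')$ is injective. It is surjective if and only if $B$ is split.\end{lemma}

\begin{proof}Non-isomorphic simple $B$-modules are separated by the central idempotents of $B/\rad B,$ so over $k'$ they have no common composition factors. Hence the map is injective, and it is surjective exactly when all simple modules stay simple.\end{proof}

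The decomposition maps commute with extensions of discrete valuation rings. So if the fibers of $\Lambda$ are split, these maps do not change under such extensions.

\subsection{Resolvable algebras}

Let $A$ be a finite projective algebra. As in \cite[Subsection 2.3]{E}, a {\it full exceptional collection} in $\Perf(A)$ is a sequence $E_1,\dots,E_m$ which generates $\Perf(A)$ as a thick subcategory and satisfies
$$\bR\Hom(E_i,E_i)=K,\qquad \bR\Hom(E_i,E_j)=0\quad\text{for }i>j.$$
For brevity we then say that $A$ has a full exceptional collection. In this case $\Perf(A)$ is a proper category with a semi-orthogonal decomposition into copies of $\Perf(K).$ Hence $A$ is smooth (\cite{LS}, see also \cite[Subsection 2.2]{E}).

If $A$ has a full exceptional collection and $P$ is a finitely generated projective $A$-module, then $\End_A(P)$ is resolvable, because $\End_A(A\oplus P)$ is Morita equivalent to $A.$ In particular, $\End_K(L)$ and its opposite are resolvable for any finitely generated projective $K$-module $L.$ If $R$ is resolvable, then so is $eRe$ for any idempotent $e\in R.$

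\begin{lemma}\label{lem:triangular}Let $R_1,$ $R_2$ be resolvable algebras, and $N$ an $R_2$-$R_1$-bimodule which is finitely generated and projective over $K.$ Then the algebra $\begin{pmatrix}R_1 & 0\\ N & R_2\end{pmatrix}$ is resolvable. In particular, $R_1\times R_2$ is resolvable.\end{lemma}

\begin{proof}Write $R_i=e_iA_ie_i,$ where $A_i$ has a full exceptional collection. Let $\widetilde{N}$ be the quotient of $A_2e_2\otimes_{R_2}N\otimes_{R_1}e_1A_1$ by its $K$-torsion. Then $e_2\widetilde{N}e_1=N.$ The algebra $$A=\begin{pmatrix}A_1 & 0\\ \widetilde{N} & A_2\end{pmatrix}$$ is finite projective, and $\Perf(A)$ has a semi-orthogonal decomposition into $\Perf(A_1)$ and $\Perf(A_2).$ So $A$ has a full exceptional collection, and we take $e=e_1+e_2.$\end{proof}

The next lemma is the completion argument of Bongartz \cite{Bo}.

\begin{lemma}\label{lem:bongartz}Suppose that $B$ has a full exceptional collection. Let $X$ be a lattice over $B$ of projective dimension at most $1,$ with $\Ext^1_B(X,X)=0.$ Then $\End_B(X)$ is resolvable.\end{lemma}

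\begin{proof}A finite set of generators of the $K$-module $\Ext^1_B(X,B)$ defines an extension
$$0\to B\to Y\to X^{\oplus m}\to 0$$
for which the map $\Hom_B(X,X^{\oplus m})\to\Ext^1_B(X,B)$ is surjective. Put $T:=X\oplus Y.$ Applying $\Hom_B(X,-)$ we get $\Ext^1_B(X,T)=0.$ Applying $\Hom_B(-,T)$ we then get $\Ext^1_B(Y,T)=0.$ The module $T$ is a lattice of projective dimension at most $1,$ and it generates $\Perf(B).$ Therefore $A:=\End_B(T)$ is finite projective, and $\Perf(A)\simeq\Perf(B)$ over $K$ \cite{Ri}. So $A$ has a full exceptional collection, and $\End_B(X)=eAe$ for the projector $e$ onto $X.$\end{proof}

\section{Gluing of resolvable algebras}
\label{sec:gluing}

\subsection{Kernels of derivations}

For a morphism of modules $u:P\to Q$ we put
$$\End(u):=\{(f,g)\in\End(P)\times\End(Q)\mid gu=uf\}.$$

\begin{lemma}\label{lem:morphism}Let $S$ be a resolvable algebra, and $u:P\to Q$ a morphism of finitely generated projective $S$-modules. Suppose that the map
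\begin{equation}\label{eq:rigidity}\End_S(P)\oplus\End_S(Q)\to\Hom_S(P,Q),\quad (f,g)\mapsto gu-uf,\end{equation}
is surjective. Then $\End(u)$ is resolvable.\end{lemma}

\begin{proof}If $S=eAe,$ then the functor $-\otimes_S eA$ is fully faithful on finitely generated projective modules. So we may assume that $S$ has a full exceptional collection. Then so does the algebra $B$ of triangular $2\times 2$ matrices over $S.$ A $B$-module is a morphism of $S$-modules, and $u$ defines a lattice $X$ over $B.$ It has a projective resolution
$$0\to(0\to P)\to(P\stackrel{\id}{\to}P)\oplus(0\to Q)\to X\to 0.$$
Thus $\bR\Hom_B(X,X)$ is the two-term complex \eqref{eq:rigidity}. Hence $\Ext^1_B(X,X)=0$ and $\End_B(X)=\End(u),$ and Lemma \ref{lem:bongartz} applies.\end{proof}

\begin{theo}\label{th:derivation}Let $R$ be a resolvable algebra, $N$ an $R$-bimodule, and $\delta:R\to N$ a surjective derivation. Then the subalgebra $\ker\delta\subseteq R$ is resolvable.\end{theo}

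We stress that $N$ may have $K$-torsion.

\begin{proof}Let $\Omega$ be the kernel of the multiplication $R\otimes R\to R.$ The map $r\mapsto r\otimes 1-1\otimes r$ is the universal derivation, so $\delta$ comes from a morphism of bimodules $\Omega\to N.$ Let $\Omega'\subseteq\Omega$ be the kernel of this morphism. Being a submodule of $R\otimes R,$ it is finitely generated and projective over $K.$ Since $\delta$ is surjective, we have
\begin{equation}\label{eq:omega}\Omega=\Omega'+\{r\otimes 1-1\otimes r\mid r\in R\}.\end{equation}

Consider the algebra
$$S=\begin{pmatrix}R & 0 & 0\\ \Omega' & R & 0\\ R\otimes R & R & R\end{pmatrix}.$$
Its multiplication is given by the bimodule structures and by the inclusion $\Omega'\subseteq R\otimes R.$ Applying Lemma \ref{lem:triangular} twice, we see that $S$ is resolvable. Let $e_1,e_2,e_3$ be the diagonal idempotents, and put $P:=e_1S\oplus e_2S,$ $Q:=e_3S.$ Then
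$$\End_S(P)=\begin{pmatrix}R & 0\\ \Omega' & R\end{pmatrix},\quad \End_S(Q)=R,\quad \Hom_S(P,Q)=(R\otimes R)\oplus R.$$
Take $u:=(1\otimes 1,\,1).$ The map \eqref{eq:rigidity} is
\begin{equation}\label{eq:explicit}\left(\begin{pmatrix}a & 0\\ \omega & b\end{pmatrix},\,c\right)\mapsto(c\otimes 1-1\otimes a-\omega,\ c-b).\end{equation}
It is surjective by \eqref{eq:omega} and by the decomposition $R\otimes R=\Omega\oplus(1\otimes R).$ So $\End(u)$ is resolvable by Lemma \ref{lem:morphism}.

The kernel of \eqref{eq:explicit} is given by the equations $b=c$ and $\omega=c\otimes 1-1\otimes a.$ The element $c\otimes 1-1\otimes a$ lies in $\Omega'$ if and only if $a=c$ and $\delta(c)=0.$ Hence the projection to $c$ is an isomorphism of algebras $\End(u)\cong\ker\delta.$\end{proof}

\subsection{Fiber products, retracts and nilpotent extensions}

The first corollary is close in spirit to the gluing of partial resolutions in \cite{KL}.

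\begin{cor}\label{cor:fiber_product}Let $R_1,$ $R_2$ be resolvable algebras, $N$ an $R_1$-$R_2$-bimodule, and $\nu\in N$ an element such that $N=R_1\nu+\nu R_2.$ Then the algebra
$$R_1\times_{\nu}R_2:=\{(r_1,r_2)\in R_1\times R_2\mid r_1\nu=\nu r_2\}$$
is resolvable.\end{cor}

\begin{proof}Regard $N$ as a bimodule over $R_1\times R_2.$ The inner derivation defined by $\nu$ is surjective, and its kernel is $R_1\times_{\nu}R_2.$\end{proof}

\begin{cor}\label{cor:retract}Suppose that the identity homomorphism of an algebra $\Lambda$ factors through a resolvable algebra $R.$ Then $\Lambda$ is resolvable.\end{cor}

\begin{proof}We identify $\Lambda$ with the image of an idempotent algebra endomorphism $\varepsilon$ of $R.$ Put $N:=\{(x,y)\in R\oplus R\mid\varepsilon(x)=\varepsilon(y)\},$ with the bimodule structure
$$r_1(x,y)r_2:=(r_1x\,\varepsilon(r_2),\ \varepsilon(r_1)\,yr_2).$$
Take $\nu:=(1,1).$ Then $r_1\nu=(r_1,\varepsilon(r_1))$ and $\nu r_2=(\varepsilon(r_2),r_2).$ Any $(x,y)\in N$ equals $x\nu+\nu(y-\varepsilon(y)).$ Further, $r_1\nu=\nu r_2$ if and only if $r_1=r_2\in\Lambda.$ So $\Lambda\cong R\times_{\nu}R$ is resolvable by Corollary \ref{cor:fiber_product}.\end{proof}

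\begin{cor}\label{cor:nilpotent}Let $\Lambda$ be a finite projective algebra, and $I\subset\Lambda$ a nilpotent ideal such that $R:=\Lambda/I$ is finite projective and resolvable. Then $\Lambda$ is resolvable.\end{cor}

\begin{proof}Using the filtration by the ideals $\Lambda\cap(I\otimes F)^j,$ which have torsion-free quotients, we reduce to the case $I^2=0.$

Put $M:=\Hom_K(R,I),$ with the $R$-bimodule structure $(a\varphi b)(x)=a\varphi(bx).$ The algebra of matrices $\begin{pmatrix}a & 0\\ m & b\end{pmatrix}$ with $a,b\in R,$ $m\in M,$ is resolvable by Lemma \ref{lem:triangular}. Let it act on $R$ by $b$ from the left and by $a$ from the right. Then $b-a$ is a surjective derivation with values in $R.$ Its kernel is the trivial square-zero extension $R\ltimes M,$ which is therefore resolvable.

Choose a $K$-linear section $\sigma:R\to\Lambda,$ and denote by $\ov{\lambda}\in R$ the class of $\lambda\in\Lambda.$ The formula
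$$D(\lambda)(x):=\lambda\sigma(x)-\sigma(\ov{\lambda}x)$$
defines a derivation $D:\Lambda\to M.$ Its restriction to $I$ is a morphism of bimodules, and it is injective because $D(i)(1)=i.$ So $D$ induces a derivation $\ov{D}:R\to M/D(I).$ The map
$$R\ltimes M\to M/D(I),\quad (r,m)\mapsto m-\ov{D}(r),$$
is a surjective derivation. The homomorphism $\lambda\mapsto(\ov{\lambda},D(\lambda))$ identifies $\Lambda$ with its kernel. It remains to apply Theorem \ref{th:derivation}.\end{proof}

\section{Reductions of lattices}
\label{sec:lattices}

In this section we fix a finite projective algebra $\Lambda$ and a maximal ideal $\p\subset K,$ and put $k:=k(\p).$ All modules are finitely generated.

\begin{defi}A $\Lambda_k$-module is liftable if it is isomorphic to $L/\p L$ for some lattice $L$ over $\Lambda.$\end{defi}

Free modules are liftable, and so are direct sums of liftable modules. The classes of liftable modules span the image of $d_{\p}.$

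\begin{lemma}\label{lem:syzygy}The kernel of a surjection from a free $\Lambda_k$-module onto a liftable module is liftable.\end{lemma}

\begin{proof}Lift the surjection $\Lambda_k^{\oplus n}\to L/\p L$ to a morphism $\Lambda^{\oplus n}\to L,$ with image $L'$ and kernel $L''.$ By Nakayama's lemma $L'$ and $L$ have the same localization at $\p.$ The sequence $0\to L''\to\Lambda^{\oplus n}\to L'\to 0$ splits over $K,$ so the kernel in question is $L''/\p L''.$\end{proof}

The following proposition is modeled on the work of Balmer and Gallauer \cite{BG} on resolutions by $p$-permutation modules. In particular, the use of Thomason's theorem and of partly free resolutions comes from there.

\begin{prop}\label{prop:conditions}The following are equivalent:

(a) any $\Lambda_k$-module has a finite left resolution by liftable modules;

(b) liftable modules generate $D^b(\Lambda_k)$ as a triangulated category;

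(c) liftable modules generate $D^b(\Lambda_k)$ as a thick subcategory, and $d_{\p}$ is surjective.\end{prop}

\begin{proof}The implications $(a)\Rightarrow(b)\Rightarrow(c)$ are clear.

$(c)\Rightarrow(b).$ Let $\cD$ be a strictly full triangulated subcategory of a triangulated category, such that any object is a direct summand of an object of $\cD.$ By \cite[Theorem 2.1]{T}, an object belongs to $\cD$ if and only if its class belongs to the image of $K_0(\cD).$ We apply this to the subcategory generated by the liftable modules.

$(b)\Rightarrow(a).$ Let $\cS$ be the class of modules which have a finite left resolution by liftable modules. It is closed under direct sums.

\smallskip

{\noindent{\bf Claim 1.}} {\it If $M\in\cS,$ and $P\to M$ is a surjection from a free module, then its kernel $Z$ is in $\cS.$}

\smallskip

We use induction on the length of a resolution of $M.$ Length zero is Lemma \ref{lem:syzygy}. Otherwise there is an exact sequence $0\to M'\to M''\to M\to 0,$ where $M''$ is liftable and $M'$ has a shorter resolution. Choose a surjection $P'\to M'$ from a free module. It extends to a compatible surjection $P'\oplus P\to M'',$ and the kernels form an exact sequence $0\to Z'\to Z''\to Z\to 0.$ Here $Z''$ is liftable by Lemma \ref{lem:syzygy}, and $Z'\in\cS$ by induction. So $Z\in\cS.$

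\smallskip

{\noindent{\bf Claim 2.}} {\it If $f:M'\to M$ is injective and $M',M\in\cS,$ then the cokernel of $f$ is in $\cS.$}

\smallskip

Let $C_{\bullet}\to M$ be a resolution of length $n$ by liftable modules. By Claim 1, there is a finite resolution $C'_{\bullet}\to M'$ by liftable modules in which $C'_0,\dots,C'_n$ are free. Lift $f$ to maps $C'_i\to C_i$ for $i\leq n,$ and take the zero maps for $i>n.$ This is a chain map, since the differential on $C_n$ (the augmentation, if $n=0$) is injective. Its cone is the required resolution.

\smallskip

Call a bounded above complex $P$ of free modules {\it good} if it has bounded cohomology and the modules of cocycles $Z^{-n}(P)$ are in $\cS$ for $n\gg 0.$ Shifts of good complexes are good. For a chain map $f:P\to Q$ of good complexes we have an exact sequence
$$0\to P\to Q\oplus\Cone(\id_P)\to\Cone(f)\to 0.$$
It induces an exact sequence on $Z^{-n}$ for $n\gg 0,$ and the cocycles of $\Cone(\id_P)$ are free modules. By Claim 2, the complex $\Cone(f)$ is good. Any morphism from $P$ to $Q$ in the derived category is given by a chain map. So the objects represented by good complexes form a triangulated subcategory. It contains the liftable modules by Claim 1, hence it equals $D^b(\Lambda_k).$

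Now let $P$ be a good complex which represents a module $M.$ For $n\gg 0$ we have an exact sequence
$$0\to Z^{-n}(P)\to P^{-n}\to\dots\to P^{-1}\to Z^0(P)\to M\to 0,$$
with $Z^{-n}(P)\in\cS.$ The module $Z^0(P)$ is stably free, hence free by the Krull-Schmidt theorem. Thus $M\in\cS.$\end{proof}

The first half of condition (c) can be checked modulo $\p^2,$ by the following observation from the theory of weak liftings \cite{ADS}.

\begin{lemma}\label{lem:first_order}Let $\widetilde{M}$ be a $\Lambda/\p^2\Lambda$-module which is free over $K/\p^2.$ Then $M:=\widetilde{M}/\p\widetilde{M}$ is a direct summand of a liftable module.\end{lemma}

\begin{proof}Choose a surjection $P\to\widetilde{M}$ from a free $\Lambda$-module, and let $L$ be the kernel of $P\to M.$ This is a lattice which contains $\p P.$ We get a morphism $L/\p L\to\p\widetilde{M}.$ Its restriction to the submodule $\p P/\p L=\p\otimes M$ is an isomorphism, because $\widetilde{M}$ is free over $K/\p^2.$ So $\p\otimes M\cong M$ is a direct summand of $L/\p L.$\end{proof}

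\section{Existence of resolutions}
\label{sec:criterion}

\subsection{The criterion}

We first construct two kinds of auxiliary resolvable algebras.

\begin{lemma}\label{lem:overorder}Let $\Lambda$ be a finite projective algebra such that $\Lambda_F$ is split. Then $\Lambda$ is contained in a resolvable algebra $\Gamma$ such that the $K$-module $\Gamma/\Lambda$ has finite length. For $\p$ outside the support of $\Gamma/\Lambda,$ the fiber $\Lambda_{k(\p)}$ is split and its simple modules are liftable.\end{lemma}

\begin{proof}By the Wedderburn-Malcev theorem, $\Lambda_F=\Sigma\oplus J,$ where $J$ is the radical and $\Sigma=\prod_i\End_F(V_i)^{op}$ is a subalgebra. Choose $\Lambda$-stable full lattices $L_i\subset V_i,$ and put $\Gamma_0:=\prod_i\End_K(L_i)^{op}\subset\Sigma.$ The projection of $\Lambda$ to $\Sigma$ lies in $\Gamma_0.$ Let $I_0$ be the projection of $\Lambda$ to $J,$ and put
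$$I:=\sum_{j\geq 1}(\Gamma_0I_0\Gamma_0)^j,\qquad\Gamma:=\Gamma_0\oplus I.$$
The sum is finite, since $J$ is nilpotent. So $\Gamma\subset\Lambda_F$ is a finite projective algebra which contains $\Lambda.$ It is resolvable by Corollary \ref{cor:nilpotent}. Outside the support of $\Gamma/\Lambda$ we have $\Lambda_{k(\p)}=\Gamma_{k(\p)},$ and the simple modules are the absolutely simple modules $L_i/\p L_i.$\end{proof}

\begin{lemma}\label{lem:extension}Let $k=k(\p),$ and let $M$ be a $\Lambda_k$-module with a finite left resolution by liftable modules. Then there is a homomorphism from $\Lambda$ to a resolvable algebra $R$ such that $M$ is the restriction of an $R_k$-module.\end{lemma}

\begin{proof}If $M=L/\p L,$ take $R=\End_K(L)^{op}.$ In general, we have an exact sequence
$$0\to M'\stackrel{\nu}{\to}L/\p L\to M\to 0,$$
where by induction $M'$ is restricted from a resolvable algebra $R_1.$ Put $R_2:=\End_K(L)^{op}.$ The space $N:=\Hom_k(M',L/\p L)$ is an $R_1$-$R_2$-bimodule:
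\begin{equation}\label{eq:hom_bimodule}(r_1\varphi r_2)(x)=\varphi(xr_1)r_2.\end{equation}
Any $k$-linear endomorphism of $L/\p L$ comes from $R_2,$ and $\nu$ is injective. Hence $\nu R_2=N.$ By Corollary \ref{cor:fiber_product}, the algebra $R:=R_1\times_{\nu}R_2$ is resolvable. Since $\nu$ is $\Lambda$-linear, the homomorphism $\Lambda\to R_1\times R_2$ takes values in $R.$ By construction $\nu$ is $R$-linear, so $R$ acts on its cokernel $M.$\end{proof}

\begin{theo}\label{th:criterion}A finite projective algebra $\Lambda$ is resolvable if and only if its fibers are split and the equivalent conditions of Proposition \ref{prop:conditions} hold for every maximal ideal of $K.$\end{theo}

\begin{proof}Suppose that $\Lambda=eAe,$ and that $E_1,\dots,E_m$ is a full exceptional collection in $\Perf(A).$ We represent each $E_i$ by a bounded complex of finitely generated projective modules. For any field $k$ over $K,$ the objects $E_i\otimes k$ form a full exceptional collection in $\Perf(A_k)=D^b(A_k).$ So they generate it as a triangulated category, and their classes span $G_0(A_k).$ Applying this to $k$ and to its algebraic closure, we see from Lemma \ref{lem:split} that $A_k$ is split. Hence $\Lambda_k=eA_ke$ is split. Further, any $\Lambda_k$-module $M$ has the form $\widetilde{M}e,$ where $\widetilde{M}=M\otimes_{\Lambda}eA.$ So the complexes $E_ie\otimes k$ generate $D^b(\Lambda_k)$ as a triangulated category. For $k=k(\p)$ their terms are liftable, which gives condition (b).

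We now prove the converse. Take $\Gamma\supseteq\Lambda$ as in Lemma \ref{lem:overorder}. Consider all factorizations
$$\Lambda\to R\to\Gamma$$
of the inclusion, in which $R$ is resolvable. One of them is $R=\Gamma.$ Since $\Gamma/\Lambda$ has finite length, we can choose one for which the image $\Gamma'$ of $R$ in $\Gamma$ is minimal under inclusion. By Corollary \ref{cor:retract}, it suffices to show that $\Gamma'=\Lambda.$ Note that each simple $\Gamma'$-module is a finite-dimensional vector space over some residue field $k=k(\p).$

\smallskip

{\noindent{\bf Claim 1.}} {\it Any simple $\Gamma'$-module $V$ is simple over $\Lambda.$}

\smallskip

Let $\nu:W\to V$ be the inclusion of a simple $\Lambda$-submodule. By Lemma \ref{lem:extension}, the module $W$ is restricted from a resolvable algebra $R_1.$ Consider the $R_1$-$R$-bimodule $N:=\Hom_k(W,V),$ as in \eqref{eq:hom_bimodule}.

We check that $\nu R=N.$ Let $D$ be the division algebra $\End_{\Gamma'}(V).$ Since $W$ is absolutely simple, $D\otimes_k W$ is a simple $D$-$\Lambda$-bimodule. So the nonzero map $D\otimes_k W\to V$ is injective. This means that a $k$-basis of $W$ is linearly independent over $D.$ By the density theorem, an element of $\Gamma'$ can send this basis to arbitrary vectors of $V.$ Thus $\nu R=N.$

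By Corollary \ref{cor:fiber_product}, the algebra $R':=R_1\times_{\nu}R$ is resolvable, and we get a new factorization $\Lambda\to R'\to\Gamma.$ The image of $R'$ in $\Gamma$ is contained in $\Gamma'$ and preserves $W.$ By minimality this image equals $\Gamma'.$ Hence $W=V.$

\smallskip

{\noindent{\bf Claim 2.}} {\it Non-isomorphic simple $\Gamma'$-modules $V,$ $V'$ are non-isomorphic over $\Lambda.$}

\smallskip

Suppose that $\nu:V\to V'$ is an isomorphism of $\Lambda$-modules. By Claim 1 both modules are absolutely simple, so $R$ surjects onto $\End_k(V)^{op}\times\End_k(V')^{op}.$ Therefore the derivation
$$R\to\Hom_k(V,V'),\quad r\mapsto r\nu-\nu r,$$
is surjective. Its kernel is resolvable by Theorem \ref{th:derivation}, and contains the image of $\Lambda.$ By minimality the kernel surjects onto $\Gamma'.$ So $\nu$ is $\Gamma'$-linear, a contradiction.

\smallskip

Choose a nonzero ideal $\n\subseteq K$ with $\n\Gamma'\subseteq\Lambda.$ Let $\ov{\Gamma}$ be the artinian algebra $\Gamma'/\n\Gamma',$ let $J$ be its radical, and $\ov{\Lambda}\subseteq\ov{\Gamma}$ the image of $\Lambda.$ By the two claims, the simple $\ov{\Gamma}$-modules are absolutely simple and pairwise non-isomorphic over $\Lambda.$ Hence $\ov{\Gamma}=\ov{\Lambda}+J.$ It follows that
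$$I:=(\ov{\Lambda}\cap J)+J^2$$
is a two-sided ideal of $\ov{\Gamma},$ and that $\ov{\Gamma}/I$ is the direct sum of the image of $\ov{\Lambda}$ and of the square-zero ideal $J/I.$ The projection onto $J/I$ is then a derivation. So we have a surjective derivation $R\to J/I$ which factors through $\Gamma'$ and vanishes on the image of $\Lambda.$ By Theorem \ref{th:derivation} and by minimality, its kernel surjects onto $\Gamma'.$ Thus $J=I.$

We have shown that $J=(\ov{\Lambda}\cap J)+J^2.$ This gives $J^j\subseteq\ov{\Lambda}+J^{j+1}$ for all $j\geq 1.$ Since $J$ is nilpotent, $J\subseteq\ov{\Lambda}.$ Therefore $\ov{\Gamma}=\ov{\Lambda},$ and $\Gamma'=\Lambda.$\end{proof}

\subsection{Arbitrary smooth resolutions}

We now drop the assumption that the resolution has an exceptional collection.

\begin{lemma}\label{lem:henselian}Let $K$ be a henselian discrete valuation ring with the residue field $k,$ and $A$ a smooth finite projective algebra such that $A_k$ is split. Let $P_1,\dots,P_n$ be the indecomposable projective $A$-modules. Then for any field $k'$ over $K$ the classes $[P_i\otimes k']$ form a basis of $G_0(A_{k'}).$ In particular, $A_F$ is split and the decomposition map is bijective.\end{lemma}

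\begin{proof}Write $P_i=e_iA.$ Since $K$ is henselian and $A_k$ is split, any finitely generated projective $A$-bimodule is a direct sum of bimodules $Ae_i\otimes e_jA.$ The diagonal bimodule has a finite resolution by such sums, and this resolution splits as a complex of left $A$-modules. Tensoring it with an $A_{k'}$-module $M,$ we get a finite resolution of $M$ by direct sums of the modules $P_j\otimes k'.$ So their classes span $G_0(A_{k'}).$

The matrix $\dim_{k'}\Hom(P_i\otimes k',P_j\otimes k')$ does not depend on $k'.$ For $k'=k$ it expresses the classes $[P_j\otimes k]$ in the basis of simple modules, hence it is invertible. So the classes $[P_j\otimes k']$ are linearly independent. The last assertion follows from Lemma \ref{lem:split}.\end{proof}

\begin{theo}\label{th:smooth_implies_resolvable}Let $K$ be either $\Z,$ or a henselian discrete valuation ring with algebraically closed residue field. Then any finite projective algebra with a smooth resolution is resolvable.\end{theo}

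\begin{proof}It suffices to show that a smooth finite projective algebra $A$ is resolvable. For a residue field $k,$ the liftable module $A_k$ generates $D^b(A_k)$ as a thick subcategory. So by Theorem \ref{th:criterion} we only have to check that the fibers are split and the decomposition maps are surjective. In the henselian case this is Lemma \ref{lem:henselian}.

Let $K=\Z,$ and let $C$ be the center of $A_{\Q}/\rad A_{\Q}.$ For a prime $p$ put $\cO:=W(\ov{\F}_p).$ By Lemma \ref{lem:henselian}, the algebra $A\otimes\cO[1/p]$ is split. So $C$ is a product of number fields which are unramified at every prime. By Minkowski's theorem, $C$ is a product of copies of $\Q.$

Hence the Frobenius automorphism of $\cO$ acts trivially on $G_0(A\otimes\cO[1/p]).$ It permutes the indecomposable projective $A_{\cO}$-modules, whose classes form a basis of this group. So it fixes each of them, and therefore it fixes each simple module over $A\otimes\ov{\F}_p.$ Thus the center of $A_{\F_p}/\rad A_{\F_p}$ is a product of copies of $\F_p.$ Since finite division rings are commutative, $A_{\F_p}$ is split.

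Now Lemma \ref{lem:henselian} applies over $\Z_p,$ and shows that $A_{\Q_p}$ is split. So the simple factors of $A_{\Q}/\rad A_{\Q}$ are central simple $\Q$-algebras which split at all finite places. By the reciprocity law they split at the real place too, hence over $\Q.$ Finally, $G_0(A_{\Q})=G_0(A_{\Q_p}),$ and the decomposition map at $p$ is bijective by Lemma \ref{lem:henselian}.\end{proof}

Theorems \ref{th:criterion} and \ref{th:smooth_implies_resolvable} together give Theorem \ref{th:criterion_intro}.

\subsection{Extension of the base ring}

A finite extension of $K$ is again a Dedekind domain, by the Krull-Akizuki theorem. Any finite projective algebra has split fibers over a suitable finite extension. Indeed, we first split the generic fiber. By Lemma \ref{lem:overorder} only finitely many non-split fibers remain, and we enlarge their residue fields by adjoining all roots of suitable monic polynomials.

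\begin{theo}\label{th:potential}Let $\Lambda$ be a finite projective algebra with split fibers. The following are equivalent:

(i) all the decomposition maps $d_{\p}$ are surjective;

(ii) $\Lambda_{K'}$ is resolvable for some extension $K'$ of $K$ of degree at most $2;$

(iii) $\Lambda_{K'}$ has a smooth resolution for some finite extension $K'$ of $K.$\end{theo}

\begin{proof}$(i)\Rightarrow(ii).$ Take $\Gamma$ as in Lemma \ref{lem:overorder}, and let $\Pi$ be the support of $\Gamma/\Lambda.$ Choose a nonzero $a\in K$ which has valuation $1$ at each $\p\in\Pi.$ Let $K'$ be the integral closure of $K$ in $F(\sqrt{a}).$ The fibers of $\Lambda_{K'}$ are split, and its decomposition maps are surjective. By Theorem \ref{th:criterion} and condition (c) of Proposition \ref{prop:conditions}, it is enough to show that for any maximal ideal $\q\subset K'$ each simple $\Lambda_{k(\q)}$-module is a direct summand of a liftable module.

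Put $\p:=\q\cap K.$ Such a simple module has the form $M\otimes_{k(\p)}k(\q),$ where $M$ is a simple $\Lambda_{k(\p)}$-module. If $\p\not\in\Pi,$ then $M$ is liftable by Lemma \ref{lem:overorder}. If $\p\in\Pi,$ then $\p K'\subseteq\q^2,$ so $K'/\q^2$ is a $k(\p)$-algebra. We can therefore apply Lemma \ref{lem:first_order} to the module $M\otimes_{k(\p)}K'/\q^2.$

$(ii)\Rightarrow(iii)$ is trivial.

$(iii)\Rightarrow(i).$ Given $\p,$ choose $\q\subset K'$ over $\p,$ and a complete discrete valuation ring $\cO$ with algebraically closed residue field which dominates $K'_{\q}.$ The algebra $\Lambda_{\cO}$ has a smooth resolution. By Theorems \ref{th:smooth_implies_resolvable} and \ref{th:criterion}, its decomposition map is surjective. Since the fibers of $\Lambda$ are split, this map is identified with $d_{\p}.$\end{proof}

\section{Group algebras and examples}
\label{sec:groups}

\subsection{Finite groups}

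\begin{theo}\label{th:groups}Suppose that $F$ has characteristic zero and that the residue fields of $K$ have positive characteristic. Let $G$ be a finite group, $b\in KG$ a central idempotent, and $\Lambda:=KGb.$ Then $\Lambda$ is resolvable if and only if $\Lambda_F$ is split.\end{theo}

\begin{proof}The condition is necessary by Theorem \ref{th:criterion}. Suppose that it holds. Let $k=k(\p)$ be a residue field, of characteristic $p.$

Let $H\subseteq G$ be a Sylow $p$-subgroup. Any $kG$-module $M$ is a direct summand of $M\otimes_{kH}kG.$ The only simple $kH$-module is the trivial one, so $M\otimes_{kH}kG$ is an iterated extension of copies of the permutation module $k\otimes_{kH}kG,$ which is liftable. Multiplying by $b,$ we see that liftable modules generate $D^b(\Lambda_k)$ as a thick subcategory.

Let $\cO$ be a complete discrete valuation ring which dominates $K_{\p}$ and contains a primitive root of unity of order $|G|.$ Its fraction field $F'$ and its residue field $k'$ split $G.$ By Brauer's theorem \cite[Theorem 33]{Se}, the decomposition map $G_0(F'G)\to G_0(k'G)$ is surjective. Hence so is its direct summand $G_0(\Lambda_{F'})\to G_0(\Lambda_{k'}).$ Since $\Lambda_F$ is split, $G_0(\Lambda_F)=G_0(\Lambda_{F'}).$ So the composition
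$$G_0(\Lambda_F)\stackrel{d_{\p}}{\longrightarrow}G_0(\Lambda_k)\to G_0(\Lambda_{k'})$$
is surjective. By Lemma \ref{lem:split}, the algebra $\Lambda_k$ is split and the second map is bijective. Thus $d_{\p}$ is surjective. We have verified condition (c) of Proposition \ref{prop:conditions}, and Theorem \ref{th:criterion} applies.\end{proof}

A character is {\it $p$-rational} if its values lie in a cyclotomic field of conductor prime to $p.$

\begin{cor}\label{cor:groups}Theorem \ref{th:groups_intro} holds.\end{cor}

\begin{proof}Part 1) is a special case of Theorem \ref{th:groups}; the field $\Q(\zeta_m)$ splits $G$ by \cite[Theorem 24]{Se}. Part 2) follows from Theorems \ref{th:groups} and \ref{th:smooth_implies_resolvable}. By the same two theorems, a block over $W(\ov{\F}_p)$ has a smooth resolution if and only if it splits over $F=W(\ov{\F}_p)[1/p].$ The Brauer group of $F$ is trivial \cite[Chapter X, \S 7]{Se2}. So the block splits exactly when its irreducible characters take values in $F,$ that is, when they are $p$-rational.\end{proof}

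For instance, $\Z W$ is resolvable for any Weyl group $W,$ because $\Q$ splits $W$ \cite{Be}. On the other hand, the integral group ring of the cyclic group of order $3$ has no smooth resolution over $\Z.$

\subsection{Two examples}

\begin{example}\label{ex:no_resolution}Let $\Lambda=\Z+p^2M_2(\Z).$ Its fiber at $p$ is a local algebra with the residue field $\F_p,$ and its other fibers are matrix algebras. The image of the decomposition map at $p$ has index $2.$ By Theorem \ref{th:potential}, the algebra $\Lambda$ has no smooth resolution over the ring of integers of any number field.\end{example}

\begin{example}\label{ex:not_qh}Let $\Lambda=\Z+p^2(M_2(\Z)\times M_3(\Z)).$ Again the fiber at $p$ is local with the residue field $\F_p.$ Now there are lattices of ranks $2$ and $3,$ so the decomposition map at $p$ is surjective. The simple module $\F_p$ lifts to $\Z/p^2.$ At the other primes the fibers are split and the simple modules are liftable. By Lemma \ref{lem:first_order} and Theorem \ref{th:criterion}, the algebra $\Lambda$ is resolvable over $\Z.$

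However, $\Lambda$ is not of the form $eAe$ with $A$ split quasi-hereditary in the sense of \cite{Ro}. Indeed, suppose that it is. Among the simple $A_{\F_p}$-modules $L(\lambda)$ with $L(\lambda)e\ne 0$ choose one with minimal $\lambda,$ and let $\Delta(\lambda)$ be the corresponding standard $A$-module. The reduction of the lattice $\Delta(\lambda)e$ is the simple module $L(\lambda)e.$ So this lattice has rank $1.$ But $\Lambda_{\Q}=M_2(\Q)\times M_3(\Q)$ has no one-dimensional modules.\end{example}

\begin{thebibliography}{BLVdB}

\bibitem[A]{A}M.~Auslander, Representation dimension of Artin algebras. Queen Mary College Mathematics Notes, London, 1971.

\bibitem[ADS]{ADS}M.~Auslander, S.~Ding, \O.~Solberg, Liftings and weak liftings of modules. J. Algebra 156 (1993), 273-317.

\bibitem[BG]{BG}P.~Balmer, M.~Gallauer, Finite permutation resolutions. Duke Math. J. 172 (2023), 201-229.

\bibitem[Be]{Be}M.~Benard, On the Schur indices of characters of the exceptional Weyl groups. Ann. of Math. (2) 94 (1971), 89-107.

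\bibitem[Bo]{Bo}K.~Bongartz, Tilted algebras. Representations of algebras (Puebla, 1980), 26-38, Lecture Notes in Math. 903, Springer, 1981.

\bibitem[BLVdB]{BLVdB}R.-O.~Buchweitz, G.J.~Leuschke, M.~Van~den~Bergh, On the derived category of Grassmannians in arbitrary characteristic. Compos. Math. 151 (2015), 1242-1264.

\bibitem[DR]{DR}V.~Dlab, C.M.~Ringel, Every semiprimary ring is the endomorphism ring of a projective module over a quasi-hereditary ring. Proc. Amer. Math. Soc. 107 (1989), 1-5.

\bibitem[E]{E}A.I.~Efimov, Derived categories of Grassmannians over integers and modular representation theory. Adv. Math. 304 (2017), 179-226.

\bibitem[Gr]{Gr}J.A.~Green, Polynomial representations of $GL_n.$ Lecture Notes in Math. 830, Springer, 1980.

\bibitem[Ko]{Ko}S.~K\"onig, Every order is the endomorphism ring of a projective module over a quasi-hereditary order. Comm. Algebra 19 (1991), 2395-2401.

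\bibitem[Ku]{Ku}A.~Kuznetsov, Simultaneous categorical resolutions. Math. Z. 300 (2022), 3551-3576.

\bibitem[KL]{KL}A.~Kuznetsov, V.~Lunts, Categorical resolutions of irrational singularities. Int. Math. Res. Not. 2015, no. 13, 4536-4625.

\bibitem[LS]{LS}V.~Lunts, O.~Schn\"urer, Smoothness of equivariant derived categories. Proc. Lond. Math. Soc. (3) 108 (2014), 1226-1276.

\bibitem[O]{O}D.~Orlov, Smooth and proper noncommutative schemes and gluing of DG categories. Adv. Math. 302 (2016), 59-105.

\bibitem[Ri]{Ri}J.~Rickard, Morita theory for derived categories. J. London Math. Soc. (2) 39 (1989), 436-456.

\bibitem[Ro]{Ro}R.~Rouquier, $q$-Schur algebras and complex reflection groups. Mosc. Math. J. 8 (2008), 119-158.

\bibitem[Se1]{Se}J.-P.~Serre, Linear representations of finite groups. Graduate Texts in Math. 42, Springer, 1977.

\bibitem[Se2]{Se2}J.-P.~Serre, Local fields. Graduate Texts in Math. 67, Springer, 1979.

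\bibitem[T]{T}R.W.~Thomason, The classification of triangulated subcategories. Compositio Math. 105 (1997), 1-27.

\end{thebibliography}
\end{document}
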